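\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The curvature threshold for isoperimetric inequalities]{The exact curvature threshold for isoperimetric and Sobolev inequalities in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convex sign conditions on the Ricci tensor force an isoperimetric inequality, or an $L^p$ Sobolev inequality, for the metrics of a conformal class. Let $M$ be a compact manifold of dimension $n\ge3$ with positive conformal Laplacian, and let $1\le p\le 2$. One $L^p$ Sobolev inequality holds for all conformal metrics, on all open subsets of $M$, whose Schouten tensor $A$ satisfies $(p-2)A+(\tr A)g\le0$. No convex sign condition that fails to imply this one gives such an inequality, with any constant. For $p=1$ the threshold is the sign of the Einstein tensor. In the conformally flat case the constant is within a factor $3^{2/p-1}$ of the Euclidean one. For each $q\in(1,2]$ we construct a complete conformally flat metric on $\R^n$ that satisfies the $L^p$ Sobolev inequality exactly when $p\ge q$. For $q$ near $1$ it has negative Ricci curvature and almost nonpositive sectional curvature, and it satisfies no isoperimetric inequality of Euclidean type.
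\end{abstract}

\maketitle

\section{Introduction}

The classical theorem of Carleman, Weil, Beckenbach and Rad\'o \cite{Carleman,Weil,BR} says that if a metric $g=e^{2u}|dx|^2$ on a simply connected plane domain $D$ has nonpositive curvature, then
\[
4\pi|D|_g\le|\partial D|_g^2 .
\]
Bol \cite{Bol} extended it to metrics with curvature bounded above. In dimension $n\ge3$ there are many inequivalent ways for the curvature to be nonpositive. It is a basic problem to decide which of them control the isoperimetric ratio
\[
I(D,g)=\frac{|D|_g^{1/n}}{|\partial D|_g^{1/(n-1)}} .
\]

Two conditions have received most of the attention. The first is nonpositive sectional curvature on a complete simply connected manifold. It bounds $I$ in every dimension \cite{HS}, and the sharp bound was obtained by Kleiner \cite{Kleiner} for $n=3$ and by Croke \cite{Croke} for $n=4$. The second is nonpositive scalar curvature within a conformal class, for which Hang, Wang and Yan \cite{HWY08,HWY09} proved the following analogue of Carleman's inequality.

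\begin{OldTheorem}\label{thm:HWY}
If $g$ is conformal to the Euclidean metric on $\overline{B_1}\subset\R^n$ and has scalar curvature $R_g\le0$, then $I(B_1,g)\le I(B_1,|dx|^2)$.
\end{OldTheorem}

For a general domain $D$ they introduced the supremum $\Theta(D)$ of $I(D,g)$ over the scalar flat conformal metrics, and they conjectured that $\Theta(D)>\Theta(B_1)$ unless $D$ is conformal to a ball. Gluck and Zhu \cite{GZ} verified this for a ball with one small hole. Jin and Xiong \cite{JX}, and Chen, Jin and Ruan \cite{CJR}, verified it in high dimensions under local assumptions on the boundary. So the sign of the scalar curvature does not give the Euclidean inequality on general domains. Other results compare small domains under a scalar curvature bound \cite{Druet}, or treat complete conformal metrics on $\R^n$ by means of the $Q$-curvature, which has order $n$ \cite{Wang,LiXu}.

The example of \cite{GZ} raises two questions.
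\begin{enumerate}
\item[{\bf Q1:}] Which curvature conditions bound $I(D,g)$ for all domains $D$ and all metrics $g$ in a conformal class?
\item[{\bf Q2:}] Which curvature conditions give the $L^p$ Sobolev inequality, of which the isoperimetric inequality is the case $p=1$?
\end{enumerate}
We answer both questions for all convex sign conditions on the Ricci tensor.

\medskip

To state the answer, recall the Schouten tensor and its trace,
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big),\qquad J_g=\frac{R_g}{2(n-1)} .
\]
A \emph{curvature cone} is a closed convex cone $\Gamma\subset\R^n$ that is invariant under permutations and contains $[0,\infty)^n$. A metric $g$ is \emph{$\Gamma$-admissible} if the eigenvalues of $-A_g$ form a vector of $\Gamma$ at every point. The conditions $R_g\le0$ and $\Ric_g\le0$ have this form. So do the negative $\sigma_k$-curvature conditions and, for conformally flat metrics, nonpositive sectional curvature.

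Following Liu, Ma, Qing and Zhong \cite{LMQZ}, we set
\[
A^{(p)}_g=(p-2)A_g+J_g\,g .
\]
The inequality $A_g^{(p)}\le0$ is admissibility for the cone
\[
\Gamma^{(p)}=\Big\{\lambda\in\R^n:\ \sum_j\lambda_j+(p-2)\lambda_i\ge0\ \text{ for all }i\Big\}.
\]
These cones increase strictly as $p$ runs from $1$ to $2$. Note that
\[
(n-2)A^{(1)}_g=\tfrac12R_g\,g-\Ric_g,\qquad A^{(2)}_g=J_g\,g,\qquad A^{(n)}_g=\Ric_g .
\]

A compact connected manifold $(M,g_0)$, with or without boundary, has \emph{positive type} if some conformal metric on $M$ has positive scalar curvature. Equivalently, the first eigenvalue of the conformal Laplacian is positive, with Dirichlet conditions if there is a boundary. This is the standing hypothesis of \cite{HWY09}. For $1\le p<n$ and a Riemannian $n$-manifold $(\Omega,g)$ without boundary, put
\[
\mathcal J_p(f,g)=\frac{\norm{\nabla f}_{L^p(g)}}{\norm f_{L^{p^*}(g)}},\qquad
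\mathcal S_p(\Omega,g)=\inf_f\mathcal J_p(f,g),\qquad p^*=\frac{np}{n-p},
\]
where $f\ne0$ is Lipschitz with compact support. By the theorem of Federer and Fleming \cite{FF}, $\mathcal S_1(\Omega,g)$ is the infimum of $I(D,g)^{1-n}$ over the smooth compact domains $D\subset\Omega$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M,g_0)$ have positive type and dimension $n\ge3$. Let $\Gamma$ be a curvature cone and let $1\le p<n$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\mathcal S_p(\Omega,g)\ge c$ for every open set $\Omega\subset M\setminus\partial M$ and every $\Gamma$-admissible metric $g$ on $\Omega$ conformal to $g_0$.
\item $\Gamma\subset\Gamma^{(\min\{p,2\})}$.
\end{enumerate}
In particular, a curvature cone bounds the isoperimetric ratio of all domains if and only if it forces $\Ric_g-\frac12R_g\,g\ge0$.
\end{thm}

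For $p\ge2$ this reduces to the positivity of the Yamabe constant. The new range is $1\le p<2$, where the $p$-energy has no conformally invariant counterpart of Yamabe type. We prove the sufficiency of (b) in a stronger form which, like Bol's inequality, allows any upper bound for the curvature.

\begin{thm}\label{thm:sobolev}
Let $(M,g_0)$ have positive type. There is a constant $C$, depending only on the conformal class of $g_0$, with the following property. Suppose that $(\Omega^n,g)$ admits a conformal immersion into $M$ and that $A_g^{(p)}\le Kg$, where $1\le p\le2$ and $K\ge0$. Then
\begin{equation}\label{eq:sobolev}
\norm f_{L^{p^*}(g)}\le C\big(\norm{\nabla f}_{L^p(g)}+\sqrt K\norm f_{L^p(g)}\big)
\end{equation}
for all Lipschitz functions $f$ with compact support in $\Omega$.
\end{thm}

For a unit vector $\nu$, the number $(n-2)A_g^{(1)}(\nu,\nu)$ is the sum of the sectional curvatures of the coordinate planes of an orthonormal basis of $\nu^\perp$. Hence every conformal metric with sectional curvature at most $K$, defined near a smooth compact domain $D\subset M\setminus\partial M$, satisfies
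\[
|D|_g^{\frac{n-1}n}\le C\big(|\partial D|_g+\sqrt K\,|D|_g\big).
\]
There is no assumption of completeness or conformal flatness, and none on the topology of $D$. Long flat cylinders show that the same statement is false for $n=2$. Flat tori show that the hypothesis of positive type cannot be dropped.

In the conformally flat case the constant is explicit, and it differs from the Euclidean one by a factor that does not depend on the dimension.

\begin{thm}\label{thm:flat}
Suppose that $(\Omega^n,g)$ admits a conformal immersion into $S^n$, as every simply connected locally conformally flat manifold does \cite{Kuiper}. If $1\le p\le2$ and $A_g^{(p)}\le0$, then
\[
\mathcal S_p(\Omega,g)\ge3^{1-\frac2p}\,\mathcal S_p(\R^n,|dx|^2).
\]
\end{thm}

For $p=2$ this is the sharp inequality of Schoen and Yau \cite{SY}. For $p<2$ the curvature hypothesis is optimal by Theorem \ref{thm:main}, but we do not claim that the factor $3^{1-2/p}$ is optimal.

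Beyond the threshold, the inequality is not restored by assuming that the manifold is complete and contractible.

\begin{thm}\label{thm:complete}
For every $q\in(1,2]$ there is a smooth complete metric $g=e^{2u}|dx|^2$ on $\R^n$ with $A^{(q)}_g<0$ such that, for $1\le p<n$,
\[
\mathcal S_p(\R^n,g)>0\quad\text{if and only if}\quad p\ge q .
\]
Given $\epsilon>0$, if $q$ is sufficiently close to $1$, then $g$ can be chosen so that in addition $\Ric_g<0$ and all sectional curvatures are less than $\epsilon|R_g|$ at every point.
\end{thm}

Thus the isoperimetric inequality of Cartan--Hadamard manifolds is lost, with every constant, under an arbitrarily small scale invariant relaxation of the curvature condition, even among conformally flat metrics. Manifolds that distinguish between Sobolev exponents were constructed by Coulhon and Ledoux \cite{CL}. Without a restriction on the conformal class, the flexibility of negative Ricci curvature is known from the work of Lohkamp \cite{Lohkamp}. Theorem \ref{thm:main} also shows that the effect found in \cite{GZ} can be made arbitrarily large.

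\begin{crl}\label{crl:theta}
If $(M,g_0)$ has positive type, then $\Theta(D)$ is unbounded as $D$ ranges over the smooth compact connected domains in $M$.
\end{crl}

The proof of Theorem \ref{thm:sobolev} starts from the relation between $A^{(p)}$ and the $p$-Laplacian found in \cite{LMQZ}, where it is used for metrics with $A^{(p)}\ge0$. We apply it to a vector field that is linear in the gradient of the conformal factor where that gradient is small, and of $p$-Laplace type where it is large. This is why only the sign of the scalar curvature of the background metric is needed.

The counterexamples start from the function $c_1|x|^{2-n}+c_2$ used in \cite{GZ}. We replace $n-2$ by an exponent determined by the cone, a device familiar from Li and Nguyen \cite{LN} and Harvey and Lawson \cite{HL}. We then place many small holes along a hypersurface. They absorb its positive curvature as a Faraday cage absorbs charge (compare \cite{RT}), while their total $p$-capacity tends to zero.

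\medskip

Section \ref{sec:sobolev} contains the proofs of Theorems \ref{thm:sobolev} and \ref{thm:flat}. In Section \ref{sec:cage} we construct the perforated metrics and prove Theorem \ref{thm:main} and Corollary \ref{crl:theta}. Theorem \ref{thm:complete} is proved in Section \ref{sec:complete}. Three standard facts are collected in the appendix, Section \ref{sec:appendix}.

Throughout, $n\ge3$ and all metrics are smooth. A \emph{test function} is a Lipschitz function with compact support. We write $a:b$ for the inner product of symmetric $2$-tensors. If $g=e^{2u}g_0$, then
\begin{equation}\label{eq:change}
A_g=A_{g_0}-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_0 ,
\end{equation}
with derivatives and norms taken with respect to $g_0$. Applying the $L^p$ inequality to $|f|^{q^*/p^*}$ and using H\"older's inequality gives
\begin{equation}\label{eq:up}
\mathcal S_q(\Omega,g)\ge\frac{p^*}{q^*}\,\mathcal S_p(\Omega,g)\qquad\text{for }1\le p\le q<n .
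\end{equation}

\section{Sobolev inequalities under an upper bound for $A^{(p)}$}\label{sec:sobolev}

\subsection{A divergence inequality}
In this section derivatives, norms and integrals refer to $g_0$ unless $g$ is indicated. We abbreviate $A_0=A_{g_0}$ and $J_0=J_{g_0}$, and $|A_0|$ is the operator norm.

\begin{prop}\label{prop:div}
Let $1\le p\le2$, $K\ge0$ and $L>0$. Suppose that $g=e^{2u}g_0$ satisfies $A_g^{(p)}\le Kg$, and put
\[
Q=L^2+Ke^{2u}+|\nabla u|^2,\qquad X=e^{(n-p)u}Q^{\frac{p-2}2}\nabla u .
\]
Then
\begin{equation}\label{eq:div}
\Div X\ge e^{(n-p)u}Q^{\frac{p-2}2}\left[\Big(\frac{n-p}2-\frac{|A_0|}{L^2}\Big)|\nabla u|^2+J_0-3Ke^{2u}\right].
\end{equation}
\end{prop}

\begin{proof}
The hypothesis says that for every $g_0$-unit covector $e$,
\begin{equation}\label{eq:dir}
\big(g_0-(2-p)\,e\otimes e\big):A_g\le Ke^{2u}.
\end{equation}
Summing over an orthonormal basis gives
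\[
g_0:A_g\le\frac n{n+p-2}Ke^{2u}\le2Ke^{2u}.
\]
Define
\[
a=g_0-(2-p)\frac{du\otimes du}Q,\qquad t=(2-p)\frac{|\nabla u|^2}Q\in[0,2-p].
\]
The tensor $a$ is a convex combination of $g_0$ and a tensor of the form appearing in \eqref{eq:dir}. Therefore $a:A_g\le2Ke^{2u}$. Moreover,
\[
\tr a=n-t,\qquad a:(du\otimes du)=(1-t)|\nabla u|^2,\qquad a:A_0\ge J_0-\frac{|A_0|}{L^2}|\nabla u|^2 .
\]
Taking the inner product of \eqref{eq:change} with $a$, we obtain
\begin{equation}\label{eq:hess}
\begin{aligned}
a:\nabla^2u&=a:A_0-a:A_g-\frac{n-2+t}2|\nabla u|^2\\
&\ge J_0-2Ke^{2u}-\Big(\frac{n-p}2+\frac{|A_0|}{L^2}\Big)|\nabla u|^2 .
\end{aligned}
\end{equation}
On the other hand, $\frac12\nabla Q=Ke^{2u}\nabla u+\nabla^2u(\nabla u)$, and so
\[
\Div X=e^{(n-p)u}Q^{\frac{p-2}2}\Big[(n-p)|\nabla u|^2+a:\nabla^2u-tKe^{2u}\Big].
\]
Since $t\le1$, inequality \eqref{eq:div} follows from \eqref{eq:hess}.
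\end{proof}

\subsection{Conformal classes of positive type}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Choose the representative $g_0$ so that $J_0>0$ on $M$. Pull it back to $\Omega$ and write $g=e^{2u}g_0$. Set
\[
L^2=4\max_M|A_0|>0,\qquad c=\min\Big\{\frac14,\ L^{-2}\min_MJ_0\Big\}>0 .
\]
Since $n-p\ge1$, the bracket in \eqref{eq:div} is at least
\[
\tfrac14|\nabla u|^2+J_0-3Ke^{2u}\ge cQ-4Ke^{2u}.
\]
Since $Q\ge Ke^{2u}$ and $p\le2$, we also have $Q^{\frac{p-2}2}Ke^{2u}\le K^{p/2}e^{pu}$. Hence
\begin{equation}\label{eq:coercive}
\Div X\ge c\,e^{(n-p)u}Q^{p/2}-4K^{p/2}e^{nu},\qquad |X|\le e^{(n-p)u}Q^{\frac{p-1}2}.
\end{equation}

Let $f\ne0$ be a test function. Replacing $f$ by $|f|$, we may assume $f\ge0$. Put
\begin{equation}\label{eq:FG}
F=e^{\frac{n-p}pu}f,\qquad G=e^{\frac{n-p}pu}\nabla f .
\end{equation}
Then
\begin{equation}\label{eq:norms}
\norm F_{p^*}=\norm f_{L^{p^*}(g)},\qquad\norm G_p=\norm{\nabla f}_{L^p(g)},\qquad\nabla F=G+\frac{n-p}pF\nabla u .
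\end{equation}
Let $N=\norm{Q^{1/2}F}_p$, which is finite and positive. The definition of $Q$ gives
\begin{equation}\label{eq:N}
L\norm F_p\le N,\qquad\norm{F\nabla u}_p\le N,\qquad\sqrt K\norm f_{L^p(g)}\le N .
\end{equation}
Multiply the first inequality in \eqref{eq:coercive} by $f^p$ and integrate by parts. H\"older's inequality and \eqref{eq:N} yield
\begin{align*}
cN^p&\le p\int_\Omega(Q^{1/2}F)^{p-1}|G|+4K^{p/2}\norm f^p_{L^p(g)}\\
&\le N^{p-1}\big(2\norm G_p+4\sqrt K\norm f_{L^p(g)}\big).
\end{align*}
Together with \eqref{eq:norms} and \eqref{eq:N}, this gives
\[
\norm{\nabla F}_p+\norm F_p\le\norm G_p+\frac{n+L^{-1}}c\big(2\norm G_p+4\sqrt K\norm f_{L^p(g)}\big).
\]
The Sobolev inequality on the compact manifold $(M,g_0)$ holds with a constant $C_0$ that is uniform in $p\in[1,2]$. By Lemma \ref{lem:push} it carries over to $(\Omega,g_0)$, so that
\[
\norm F_{p^*}\le C_0\big(\norm{\nabla F}_p+\norm F_p\big).
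\]
In view of \eqref{eq:norms}, the last two inequalities prove \eqref{eq:sobolev}.
\end{proof}

\subsection{The constant in the conformally flat case}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $f\ge0$ be a test function. Its support contains only finitely many preimages of the north pole of $S^n$. Points have zero $p$-capacity because $p<n$, so by approximation we may assume that $f$ vanishes near them. After stereographic projection we have $g=e^{2u}g_0$ near $\supp f$, where $g_0$ is the pullback of the Euclidean metric.

Define $F$ and $G$ by \eqref{eq:FG} and put $V=\frac{n-p}{2p}F\nabla u$, so that $\nabla F=G+2V$. By \eqref{eq:norms} and Lemma \ref{lem:push}, it suffices to show that
\begin{equation}\label{eq:reflect}
\norm{G+2V}_p\le3^{\frac2p-1}\norm G_p .
\end{equation}
We may restrict both norms to the set $E=\{V\ne0\}$, and we may assume that $E$ has positive measure.

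Apply Proposition \ref{prop:div} with $K=0$ and $A_0=0$. Multiplying by $f^p$ and integrating by parts gives
\[
\frac{n-p}2\int_EF^pQ^{\frac{p-2}2}|\nabla u|^2\le-p\int_EF^{p-1}Q^{\frac{p-2}2}\,\nabla u\cdot G .
\]
Here we used that $\nabla f=0$ almost everywhere on $\{f=0\}$. Letting $L\to0$, we obtain by dominated convergence
\begin{equation}\label{eq:obtuse}
\int_E|V|^p\le-\int_E|V|^{p-2}\,V\cdot G .
\end{equation}
Regard $V$ and $G$ as functions with values in $\R^n$. On $E$ define
\[
e=\frac V{|V|},\qquad Y=\frac G{|V|},\qquad d\mu=\frac{|V|^p\,dx}{\int_E|V|^p}.
\]
Then \eqref{eq:obtuse} says that $\tau=-\int e\cdot Y\,d\mu\ge1$.

The linear operator
\[
TZ=Z-2e\int e\cdot Z\,d\mu
\]
is unitary on $L^2(\mu;\mathbb C^n)$ and has norm at most $3$ on $L^1(\mu;\mathbb C^n)$. By the Riesz--Thorin theorem for vector valued functions, its norm on $L^p(\mu;\mathbb C^n)$ is at most $3^{2/p-1}$. Since $TY=Y+2\tau e$, the function
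\[
Y+2e=\Big(1-\frac1\tau\Big)Y+\frac1\tau\,TY
\]
is a convex combination of $Y$ and $TY$. Thus $\norm{Y+2e}_{L^p(\mu)}\le3^{2/p-1}\norm Y_{L^p(\mu)}$, which is \eqref{eq:reflect}.
\end{proof}

\section{Perforated domains and the necessity of the curvature condition}\label{sec:cage}

\subsection{The exponent of a cone and a superposition principle}
For $\beta>0$ let
\[
v_\beta=(\beta+1,-1,\dots,-1)\in\R^n .
\]

\begin{lem}\label{lem:cone}
Let $\Gamma$ be a curvature cone. If $\Gamma\not\subset\Gamma^{(2)}$, then $\Gamma=\R^n$. If $\Gamma\subset\Gamma^{(2)}$ and $\Gamma\not\subset\Gamma^{(p)}$, where $1\le p<2$, then $v_\beta\in\Gamma$ for some $\beta>0$ with
\begin{equation}\label{eq:beta}
(p-1)\beta<n-p .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\Gamma$ contains a vector whose entries have negative sum. Averaging over permutations shows that $-(1,\dots,1)\in\Gamma$. Since $[0,\infty)^n\subset\Gamma$, we get $\Gamma=\R^n$.

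In the second case there is $\lambda\in\Gamma$ with $(p-1)\lambda_1+\sum_{j>1}\lambda_j<0$. Averaging over the permutations of the last $n-1$ entries gives a vector $(s,-t,\dots,-t)\in\Gamma$ with
\[
(p-1)s<(n-1)t\le s .
\]
It follows that $s>0$, and then that $t>0$. The number $\beta=s/t-1\ge n-2$ has the required properties.
\end{proof}

Fix a curvature cone $\Gamma$ and a number $\beta>0$ with $v_\beta\in\Gamma$. Let $\mathcal K$ be the set of symmetric matrices whose eigenvalues form a vector of $\Gamma$. It is a convex cone by Lemma \ref{lem:schur}. For a smooth positive function $U$ on an open subset of $\R^n$ we write
\[
g_U=U^{4/\beta}|dx|^2,\qquad u=\frac2\beta\log U,\qquad
\mathcal B[U]=\nabla^2u-du\otimes du+\frac12|\nabla u|^2\,\mathrm{Id}.
\]
By \eqref{eq:change}, $\mathcal B[U]=-A_{g_U}$. We call $U$ \emph{admissible} if $\mathcal B[U]\in\mathcal K$ everywhere, and \emph{strictly admissible} if the eigenvalues of $\mathcal B[U]$ lie everywhere in the interior of $\Gamma$.

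Admissibility is preserved by translations, dilations and multiplication by positive constants. So is the quotient $\mathcal J_p(f,g_U)$, provided $f$ is translated and dilated together with $U$. The functions $1$ and $|x-z|^{-\beta}$ define flat metrics, so they are admissible. In the next lemma $\mathcal M_\epsilon$ is the regularized maximum of Lemma \ref{lem:max}.

\begin{lem}\label{lem:sum}
If $U_1$ and $U_2$ are admissible, then so is $U_1+U_2$, and the sum is strictly admissible if one of the terms is. If $U_1,\dots,U_k$ are admissible, then so is $\mathcal M_\epsilon(U_1,\dots,U_k)$.
\end{lem}

\begin{proof}
Let $U=U_1+U_2$, $m_i=U_i/U$ and $w=du_1-du_2$. Then $du=m_1du_1+m_2du_2$ and $dm_1=-dm_2=\frac\beta2m_1m_2w$. Consequently
\begin{align*}
\nabla^2u&=m_1\nabla^2u_1+m_2\nabla^2u_2+\tfrac\beta2m_1m_2\,w\otimes w,\\
du\otimes du&=m_1\,du_1\otimes du_1+m_2\,du_2\otimes du_2-m_1m_2\,w\otimes w ,
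\end{align*}
and therefore
\[
\mathcal B[U]=m_1\mathcal B[U_1]+m_2\mathcal B[U_2]+\frac{m_1m_2}2\Big((\beta+2)\,w\otimes w-|w|^2\,\mathrm{Id}\Big).
\]
The matrix in parentheses has eigenvalues $|w|^2v_\beta$. The first assertion now follows from Lemma \ref{lem:schur}.

Next let $U=\mathcal M_\epsilon(U_1,\dots,U_k)$ and fix a point $x_0$. Let $c_i\ge0$ be the partial derivatives of $\mathcal M_\epsilon$ at $(U_1(x_0),\dots,U_k(x_0))$. Since $\mathcal M_\epsilon$ is convex and homogeneous of degree one, the function $\hat U=\sum c_iU_i$ satisfies $\hat U\le U$, with equality at $x_0$. Hence $\mathcal B[U]-\mathcal B[\hat U]$ is positive semidefinite at $x_0$. The function $\hat U$ is admissible by the first assertion, so $\mathcal B[U](x_0)\in\mathcal K$.
\end{proof}

\subsection{A cage of small holes}
The function
\[
U_0(x)=\min\{1,|x|^{-\beta}\}
\]
describes two flat unit balls glued along their boundaries. This closed space has Sobolev constant zero, and all of its curvature sits on the unit sphere $S$. We hide that curvature behind small holes.

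\begin{prop}\label{prop:cage}
Suppose that $v_\beta\in\Gamma$ and that $p\in[1,2)$ satisfies \eqref{eq:beta}. For every $\eta>0$ there are a finite set $Z\subset S$, an admissible function $U$ on $\R^n\setminus Z$ with $U=|x|^{-\beta}$ for $|x|\ge2$, and a test function $f$ on $\R^n\setminus Z$ with $0\le f\le1$, such that $\mathcal J_p(f,g_U)<\eta$.
\end{prop}

\begin{proof}
{\bf Step 1:} Construction of $U$.

Define $b>2$ by $b(1-2^{-\beta})=2\beta+2$. Let $0<\ell<1/8$ with $b\ell<1$, and let $Z$ be a maximal $\ell$-separated subset of $S$. Then $Z$ has at most $C\ell^{1-n}$ points, and every point of $S$ is within distance $\ell$ of $Z$. In this proof $C$ depends only on $n$ and $\beta$. For $z\in Z$ put
\[
U_z(x)=1-(b-1)\ell+b\ell\Big(\frac\ell{|x-z|}\Big)^\beta .
\]
This function is admissible on $\R^n\setminus\{z\}$ by Lemma \ref{lem:sum}. Since $1-\beta\dist(x,S)\le U_0(x)\le1$, we have
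\begin{align}
U_z&\ge1+\ell\ge(1+\ell)U_0&&\text{if }0<|x-z|\le\ell,\label{eq:above}\\
U_z&=1-(2\beta+1)\ell\le U_0-\ell\le(1-\ell)U_0&&\text{if }|x-z|=2\ell.\label{eq:below}
\end{align}
Take $\epsilon=\ell/4$. Both $1-\ell$ and $(1+\ell)^{-1}$ are smaller than $1-\ell/2$, and hence smaller than $\frac{1-\epsilon}{1+\epsilon}$. For $x\notin Z$ let $U(x)$ be the regularized maximum $\mathcal M_\epsilon$ of $U_0(x)$ and of those numbers $U_z(x)$ for which $|x-z|<2\ell$.

By \eqref{eq:below} and Lemma \ref{lem:max}(c), near a point with $|x-z|=2\ell$ it makes no difference whether $U_z$ is included. By \eqref{eq:above}, near a point of $S\setminus Z$ the function $U_0$ can be omitted. Away from $S$ the function $U_0$ is smooth and admissible. So near every point of $\R^n\setminus Z$, the function $U$ is the regularized maximum of a fixed list of admissible functions. By Lemma \ref{lem:sum}, $U$ is smooth and admissible. It equals $U_0$ where $\dist(x,S)\ge2\ell$.

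\smallskip
{\bf Step 2:} The test function.

Let $r=\ell^{1+1/\beta}$. Where $\dist(x,Z)\ge r$ we have $U_z\le1+b$ for all $z$, and so $U\le2(1+b)$. For $R\ge2$ define
\[
f(x)=\min\Big\{1,\ \Big(\frac{\dist(x,Z)}r-1\Big)_+,\ \Big(2-\frac{|x|}R\Big)_+\Big\}.
\]
On $B_{1/2}$ we have $f=U=1$. Hence $\norm f_{L^{p^*}(g_U)}\ge|B_{1/2}|^{1/p^*}$.

The gradient of $f$ is supported in the set $\{r\le\dist(x,Z)\le2r\}$, where $|\nabla f|\le1/r$, and in the set $\{R\le|x|\le2R\}$, where $|\nabla f|\le1/R$ and $U^{2/\beta}=|x|^{-2}$. Therefore
\begin{align*}
\norm{\nabla f}_{L^p(g_U)}^p=\int U^{\frac{2(n-p)}\beta}|\nabla f|^p\,dx
&\le C\ell^{1-n}r^{n-p}+CR^{p-n}\\
&=C\ell^{\frac{n-p}\beta-(p-1)}+CR^{p-n}.
\end{align*}
The exponent of $\ell$ is positive precisely because of \eqref{eq:beta}. It remains to take $\ell$ small and $R$ large.
\end{proof}

\subsection{The classification of curvature cones}

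\begin{proof}[Proof of Theorem \ref{thm:main}]
If (b) holds, then (a) follows from Theorem \ref{thm:sobolev} with $K=0$, combined with \eqref{eq:up} when $p>2$.

Suppose that (b) fails, and let $\eta>0$. We claim that there are a bounded open set $\Omega'\subset\R^n$, a function $u$ smooth near $\overline{\Omega'}$, and a test function $f$ on $\Omega'$, such that $g'=e^{2u}|dx|^2$ has the following two properties. The eigenvalues of $-A_{g'}$ lie in the interior of $\Gamma$ on $\overline{\Omega'}$, and $\mathcal J_p(f,g')<\eta$.

If $\Gamma=\R^n$, the first property is vacuous. Take $e^u=(1+|x|^2)^{-1}$, $\Omega'=B_{3R}$ and $f=\min\{1,(2-|x|/R)_+\}$. Then $\mathcal J_p(f,g')^p=O(R^{p-n})$, so it suffices to take $R$ large.

If $\Gamma\ne\R^n$, Lemma \ref{lem:cone} shows that $p<2$ and that $\Gamma$ contains a vector $v_\beta$ satisfying \eqref{eq:beta}. Take $Z$, $U$ and $f$ from Proposition \ref{prop:cage}. Let $\Omega'$ be a neighborhood of $\supp f$ whose closure lies in $B_\rho\setminus Z$ for some $\rho$. The function $H=(\rho^2-|x|^2)^{-\beta/2}$ defines a metric of constant negative curvature, so it is strictly admissible. By Lemma \ref{lem:sum}, $U+sH$ is strictly admissible for every $s>0$. For small $s$ the metric $g'=g_{U+sH}$ proves the claim.

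Now take normal coordinates for $g_0$ at an interior point of $M$, and let
\[
g_t=(g_0)_{ij}(tx)\,dx^idx^j .
\]
As $t\to0$, the metrics $g_t$ converge to $|dx|^2$ in $C^2(\overline{\Omega'})$. Hence, for small $t$, the metric $e^{2u}g_t$ is $\Gamma$-admissible on $\Omega'$ and $\mathcal J_p(f,e^{2u}g_t)<\eta$. The dilation $x\mapsto tx$ identifies it with a metric conformal to $g_0$ on an open subset of $M$. Since $\eta$ is arbitrary, (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:theta}]
We may assume $R_{g_0}>0$. Since $\Gamma^{(2)}\not\subset\Gamma^{(1)}$, Theorem \ref{thm:main} gives smooth compact domains $D$ and metrics $g=v^{4/(n-2)}g_0$ on $D$ with $R_g\le0$ and $I(D,g)$ arbitrarily large. Some component of $D$ has a ratio at least as large as that of $D$, so we may take $D$ connected.

Let $L_0=-\frac{4(n-1)}{n-2}\Delta+R_{g_0}$, so that $L_0v\le0$. Let $w$ solve $L_0w=0$ in $D$ with $w=v$ on $\partial D$. The maximum principle gives $w\ge v$. The scalar flat metric $w^{4/(n-2)}g_0$ has the same boundary area as $g$ and at least the same volume. Thus $\Theta(D)\ge I(D,g)$.
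\end{proof}

\section{Complete metrics on $\R^n$ with a prescribed range of Sobolev inequalities}\label{sec:complete}

In this section $1<q\le2$ and
\[
\beta=\frac{n-q}{q-1},
\]
so that \eqref{eq:beta} holds for all $p\in[1,q)$. We let $\Gamma$ be any curvature cone with
\begin{equation}\label{eq:twovectors}
v_\beta\in\Gamma\qquad\text{and}\qquad(-1,1,\dots,1)\in\Gamma .
\end{equation}
The vector $(\beta+2,0,\dots,0)=v_\beta+(1,\dots,1)$ is then an interior point of $\Gamma$. For such cones, exponentials of functions without critical points are a known source of admissible metrics; see Yuan \cite{Yuan}. We use them to push the poles in Proposition \ref{prop:cage} to infinity along thin paraboloids, as in Runge's approximation theorem.

\begin{lem}\label{lem:block}
Let $1\le p<q$ and $\eta>0$. There are a test function $f$ on $\R^n$ and a smooth positive function $U$ near $\supp f$, with $\mathcal J_p(f,g_U)<\eta$, that have the following property. For every sufficiently small $\sigma>0$ there is an admissible function $W_\sigma$ on all of $\R^n$ such that
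\[
W_\sigma=U\ \text{ on }\supp f,\qquad W_\sigma\le2\max\{|x|^{-\beta},\sigma\}\ \text{ on }\{x_1\le-2\}.
\]
\end{lem}

\begin{proof}
Take $Z$, $U$ and $f$ from Proposition \ref{prop:cage}. Let $\mathcal R$ be the union of the rays $z+[0,\infty)e_1$ with $z\in Z$, and replace $f$ by
\[
\min\big\{f,\ (\dist(x,\mathcal R)/s-1)_+\big\}.
\]
This changes $f$ only on a set of measure $O(s^{n-1})$, on which $U$ is bounded and the new gradient is $O(1/s)$. Since $p<2\le n-1$, the inequality $\mathcal J_p(f,g_U)<\eta$ persists for small $s$. So we may assume that $\supp f$ is disjoint from $\mathcal R$.

Write $x=(x_1,x')$. For $z\in Z$ and $0<\delta<1$ let
\[
h_z(x)=x_1-z_1+\delta-\frac{|x'-z'|^2}\delta,\qquad T_z=\{h_z\ge0\}.
\]
Then $T_z\subset\{x_1>-2\}$. As $\delta\to0$, the part of $T_z$ in any fixed ball shrinks to the ray from $z$. We fix $\delta$ so small that every $T_z$ is disjoint from $\supp f$. Choose disjoint closed balls $P_z$, centered at the points $z$, on which $h_z\ge\delta/2$. Let $\tilde U$ be any smooth positive function on $\R^n$ that equals $U$ outside these balls.

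For $\Lambda>0$ define
\[
V_z=\sigma\exp\Big(\frac\beta2\big(e^{\Lambda h_z}-1\big)\Big).
\]
Writing $h=h_z$, we compute
\[
\mathcal B[V_z]=\Lambda e^{\Lambda h}\big(\Lambda\,dh\otimes dh+\nabla^2h\big)+\Lambda^2e^{2\Lambda h}\Big(\frac12|\nabla h|^2\,\mathrm{Id}-dh\otimes dh\Big).
\]
The eigenvalues of the second term form a positive multiple of $(-1,1,\dots,1)$, so this term lies in $\mathcal K$. On all of $\R^n$ we have $|\nabla h|\ge1$ and $|\nabla^2h|\le2/\delta$. Since $(1,0,\dots,0)$ is an interior point of $\Gamma$, the first term also lies in $\mathcal K$ everywhere once $\Lambda$ is large. So $V_z$ is admissible on $\R^n$. Increasing $\Lambda$, depending on $\sigma$, we also arrange that $V_z>2\tilde U$ on $P_z$. Outside $T_z$ we have $V_z\le\sigma$.

Let $W_\sigma$ be the regularized maximum $\mathcal M_{1/3}$ of $\tilde U$ and all the $V_z$. By Lemma \ref{lem:max}(c), an entry smaller than half of the largest one can be omitted. Near each $P_z$ we may therefore omit $\tilde U$, and outside these balls $\tilde U=U$ is admissible. By Lemma \ref{lem:sum}, $W_\sigma$ is admissible on $\R^n$.

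If $2\sigma<\min_{\supp f}U$, then on $\supp f$ all the $V_z$ can be omitted, and $W_\sigma=U$ there. On $\{x_1\le-2\}$ we have $\tilde U=|x|^{-\beta}$ and $V_z\le\sigma$. The stated bound follows from Lemma \ref{lem:max}(b).
\end{proof}

\begin{prop}\label{prop:entire}
If \eqref{eq:twovectors} holds, there is a strictly admissible function $U\ge1$ on $\R^n$ such that $\mathcal S_p(\R^n,g_U)=0$ for all $p\in[1,q)$.
\end{prop}

\begin{proof}
Let $U_*=(1+|x|^2)^{\beta/2}$. The eigenvalues of $\mathcal B[U_*]$ are
\[
\frac2{(1+|x|^2)^2}\Big[(1,\dots,1)+2|x|^2(-1,1,\dots,1)\Big],
\]
so $U_*$ is strictly admissible. Let $(p_j)_{j\ge1}$ be a sequence in which each of the numbers $q-(q-1)/i$, $i=1,2,\dots$, occurs infinitely often. Starting from $U^{(0)}=U_*$, we construct admissible functions $U^{(j)}$ on $\R^n$ and test functions $f_j$ supported in $B_{3j+3}$ such that
\begin{equation}\label{eq:induction}
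U^{(j)}\ge U^{(j-1)},\qquad U^{(j)}=U^{(j-1)}\ \text{ on }B_{3j},\qquad\mathcal J_{p_j}(f_j,g_{U^{(j)}})<\frac1j .
\end{equation}

Suppose that $U^{(j-1)}$ is given, and let $y_j=(3j+2)e_1$. Take $f$, $U$ and $W_\sigma$ from Lemma \ref{lem:block} with $p=p_j$ and $\eta=1/j$. First choose $\kappa>0$ with
\[
\kappa\min_{\supp f}U>2\max_{|x-y_j|\le1}U^{(j-1)}(x).
\]
Then choose $t\in(0,1)$ and $\sigma$ so small that $t\supp f\subset B_1$ and $2\kappa\max\{t^\beta,\sigma\}<\frac12$. Put
\[
f_j(x)=f\Big(\frac{x-y_j}t\Big),\qquad W(x)=\kappa\,W_\sigma\Big(\frac{x-y_j}t\Big),\qquad U^{(j)}=\mathcal M_{1/3}\big(U^{(j-1)},W\big).
\]
For $x\in B_{3j}$ the first coordinate of $(x-y_j)/t$ is less than $-2/t$. So $W<\frac12\le\frac12U^{(j-1)}$ on $B_{3j}$, and $U^{(j)}=U^{(j-1)}$ there. On $\supp f_j$ we have $W>2U^{(j-1)}$, so $U^{(j)}=W$ there. The scale invariance of $\mathcal J_{p_j}$ now gives \eqref{eq:induction}.

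On each bounded set the sequence $U^{(j)}$ is eventually constant. Its limit $U^\infty\ge U_*$ is therefore smooth and admissible, and it equals $U^{(j)}$ on $\supp f_j$. The function $U=U^\infty+U_*$ is strictly admissible by Lemma \ref{lem:sum}. Since $U^\infty\le U\le2U^\infty$, we have
\[
\mathcal J_{p_j}(f_j,g_U)\le\frac{2^{2n/\beta}}j .
\]
Hence $\mathcal S_p(\R^n,g_U)=0$ for a sequence of exponents $p$ increasing to $q$. By \eqref{eq:up}, the same holds for every $p<q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Write $\sigma_1(\lambda)=\sum_j\lambda_j$. Since $q\le2$, a vector $\lambda$ belongs to $\Gamma^{(q)}$ if and only if $\sigma_1(\lambda)\ge(2-q)\max_i\lambda_i$. For $\lambda=v_\beta$ this holds with equality, because $(q-1)(\beta+1)=n-1$. For $\lambda=(-1,1,\dots,1)$ it reads $n-2\ge2-q$. So $\Gamma=\Gamma^{(q)}$ satisfies \eqref{eq:twovectors}.

Let $g=g_U$, with $U$ from Proposition \ref{prop:entire}. This metric is complete because $U\ge1$, and $A_g^{(q)}<0$ by strict admissibility. We have $\mathcal S_p(\R^n,g)=0$ for $p<q$. For $p\ge q$, Theorem \ref{thm:flat} and \eqref{eq:up} give $\mathcal S_p(\R^n,g)>0$.

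For the last assertion we use instead the curvature cone
\[
\Gamma=\Gamma^{(q)}\cap\Gamma^{(n)}\cap\big\{\lambda:\ \lambda_i+\lambda_j\ge-\epsilon\,\sigma_1(\lambda)\ \text{ for all }i\ne j\big\}.
\]
It contains $(-1,1,\dots,1)$. It contains $v_\beta$ as soon as $\beta\ge2n-4$ and $\epsilon(\beta+2-n)\ge2$, which is the case for $q$ close to $1$. Strict admissibility then gives $\Ric_g=A_g^{(n)}<0$. Let $\lambda$ be the vector of eigenvalues of $-A_g$ with respect to $g$. Since $g$ is conformally flat, its curvature operator has the eigenvalues $-(\lambda_i+\lambda_j)$, $i<j$. Every sectional curvature is therefore less than $\epsilon\sigma_1(\lambda)=\epsilon|J_g|\le\epsilon|R_g|$.
\end{proof}

\section{Appendix: Three standard lemmas}\label{sec:appendix}

The first lemma is the device used by Schoen and Yau \cite{SY} for $p=2$.

\begin{lem}\label{lem:push}
Let $\phi:\Omega\to M$ be a local isometry between Riemannian $n$-manifolds, let $1\le p<n$, and let $F$ be a test function on $\Omega$. Then
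\[
\bar F(y)=\Big(\sum_{\phi(x)=y}|F(x)|^p\Big)^{1/p}
\]
is a test function on $M$, and
\[
\norm{\bar F}_p=\norm F_p,\qquad\norm{\nabla\bar F}_p\le\norm{\nabla F}_p,\qquad\norm{\bar F}_{p^*}\ge\norm F_{p^*}.
\]
\end{lem}

\begin{proof}
Since $\supp F$ is compact, near each point of $M$ the sum runs over finitely many local inverses of $\phi$. So $\bar F$ is Lipschitz. H\"older's inequality gives $|\nabla\bar F|^p\le\sum|\nabla F|^p$ almost everywhere, and $\bar F^{p^*}\ge\sum|F|^{p^*}$ because $p^*\ge p$. Now integrate over $M$.
\end{proof}

\begin{lem}\label{lem:schur}
Let $\Gamma$ be a curvature cone, and let $B_1,B_2$ be symmetric matrices whose eigenvalues form vectors of $\Gamma$. Then the eigenvalues of $B_1+B_2$ form a vector of $\Gamma$. This vector is an interior point of $\Gamma$ if the eigenvalue vector of $B_1$ is.
\end{lem}

\begin{proof}
In an orthonormal eigenbasis of $B_1+B_2$, the eigenvalue vector of this matrix is the sum of the diagonals of $B_1$ and $B_2$. By Schur's theorem, the diagonal of $B_i$ is a convex combination of permutations of its eigenvalue vector. Both $\Gamma$ and its interior are convex and invariant under permutations, and the sum of an interior point and a point of $\Gamma$ is an interior point.
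\end{proof}

The last lemma is a homogeneous version of the regularized maximum of pluripotential theory \cite[Chapter I]{Demailly}. For $0<\epsilon<1$ fix a smooth probability density $\chi$ with support in $[1-\epsilon,1+\epsilon]$ and with mean $1$. For $t_1,\dots,t_k>0$ define
\[
\mathcal M_\epsilon(t_1,\dots,t_k)=\int_{\R^k}\max_i(s_it_i)\,\chi(s_1)\cdots\chi(s_k)\,ds .
\]

\begin{lem}\label{lem:max}
\begin{enumerate}[(a)]
\item $\mathcal M_\epsilon$ is smooth, symmetric, convex, nondecreasing in each variable and homogeneous of degree one. For $k=1$ it is the identity.
\item $\max_it_i\le\mathcal M_\epsilon(t_1,\dots,t_k)\le(1+\epsilon)\max_it_i$.
\item If $t_j<\frac{1-\epsilon}{1+\epsilon}\max_it_i$, then omitting $t_j$ does not change the value of $\mathcal M_\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Smoothness follows by taking the products $s_it_i$ as variables of integration. The other properties in (a), and the upper bound in (b), come directly from the integrand. The lower bound in (b) holds because $\chi$ has mean $1$. Under the assumption in (c), the number $s_jt_j$ is never the largest entry when all the $s_i$ lie in $[1-\epsilon,1+\epsilon]$.
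\end{proof}

\end{document}
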